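\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{warn}[subsubsection]{Warning}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
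\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hq}{/\!\!/}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Maps}{Maps}

\title{Gluing motivic spaces in spectral algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The localization theorem of Morel--Voevodsky and Khan classifies the motivic spaces that are contractible away from a closed subspace. We classify those with any prescribed restriction to the open complement. Over a noetherian base of dimension $d$, a motivic space that is $d$-connected on the open stratum is recovered from its two restrictions by a fracture square, with no condition on the closed stratum. This bound is optimal for every nonempty proper closed subscheme of every regular local scheme.
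\end{abstract}

\maketitle
\parskip 0.2cm

\section{Introduction}

Let $i:Z\to S$ be a closed immersion of quasi-compact quasi-separated spectral algebraic spaces, with quasi-compact open complement $j:U\to S$. Write $\HH(S)$ for the $\infty$-category of motivic spaces over $S$. We build on the following result (see \cite[Thm.~3.2.21]{MV} and \cite[Thms.~B and C]{Kh}):

\begin{thm}[Morel--Voevodsky, Khan]\label{thm:loc}
For every $\sF\in\HH(S)$, the object $i_*i^*\sF$ is the pushout of $j_\sharp(\pt_U)\leftarrow j_\sharp j^*\sF\to\sF$ in $\HH(S)$. The functor $i_*$ identifies $\HH(Z)$ with the full subcategory of those $\sF$ for which $j^*\sF$ is contractible.
\end{thm}

After stabilization this gives a recollement \cite[\S A.8]{HA}. A motivic spectrum over $S$ is the same thing as a triple $(\sA,\sB,\sA\to i^*j_*\sB)$, and is recovered from this triple because the \emph{fracture square}
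\begin{equation}\label{eq:fracture}
\begin{tikzcd}
\sF\ar{r}\ar{d} & j_*j^*\sF\ar{d}\\
i_*i^*\sF\ar{r} & i_*i^*j_*j^*\sF
\end{tikzcd}
\end{equation}
is cartesian. Unstably, Theorem~\ref{thm:loc} describes just one fibre of $j^*:\HH(S)\to\HH(U)$, the fibre over the terminal object. Its extensions to stacks and to other geometries \cite{Ho,KR,Ma} allow more bases but keep this form.

Our aim is to describe the remaining fibres. For $\sB\in\HH(U)$, let $\HH(S)_\sB$ be the fibre of $j^*$ over $\sB$; we call its objects \emph{extensions} of $\sB$. Say that $\sF\in\HH(S)$ is \emph{glued} if \eqref{eq:fracture} is cartesian. Over an arbitrary base we have (see Theorems~\ref{thm:models} and \ref{thm:equivariant}):

\begin{thmX}\label{thm:A}
Let $\sB\in\HH(U)$.

\noindent{\em(i)} The $\infty$-category $\HH(S)_\sB$ is equivalent to that of compatible families of motivic spaces on the special fibres $X_Z$, indexed by the pairs $(X,b)$ with $X$ smooth over $S$ and $b\in\sB(X_U)$.

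\noindent{\em(ii)} Suppose that $j_*\sB$ is pointed and connected along $Z$. Then $\HH(S)_\sB$ is equivalent to the $\infty$-category of motivic spaces over $Z$ with an action of the group $i^*\Omega j_*\sB$. All extensions of $\sB$ are glued if and only if $i^*\Omega j_*\sB\to\Omega i^*j_*\sB$ is invertible.
\end{thmX}

For $\sB=\pt_U$, either part returns the second statement of Theorem~\ref{thm:loc}. Our main result says when the description takes the same form as in the stable case (see Theorem~\ref{thm:gluing}):

\begin{thmX}[Gluing]\label{thm:B}
Suppose that $S_\cl$ is noetherian of dimension $d<\infty$. Let $\sB\in\HH(U)$ be $d$-connected; more generally, suppose that its pullback to $\Spec\kappa(s)$ is $\dim\overline{\{s\}}$-connected for each $s\in U$, the closure being taken in $S$. Then every extension of $\sB$ is glued, and $i^*$ induces an equivalence
\[
\HH(S)_\sB\simeq\HH(Z)_{/i^*j_*\sB}.
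\]
\end{thmX}

Nothing is assumed about the extension over $Z$, or about the residue fields. For example, a motivic space over $\bZ_{(p)}$ with simply connected generic fibre $\sB$ amounts to $\sB$ together with an arbitrary motivic space over $\mathbf F_p$ mapping to $i^*j_*\sB$.

One would like to drop the hypothesis on $\sB$ altogether. This is impossible, and the hypothesis cannot even be lowered by one degree (see Proposition~\ref{prop:open} and Theorem~\ref{thm:sharp}):

\begin{thmX}[Optimality]\label{thm:C}
{\em(i)} All motivic spaces over $S$ are glued if and only if $Z$ is open in $S$.

\noindent{\em(ii)} Let $S$ be a regular local scheme of dimension $d\ge1$. There is an abelian sheaf $\Lambda$ such that $K(\Lambda,d)$ is a motivic space which is not glued for any closed subset $Z$ with $\varnothing\ne Z\ne S$.
\end{thmX}

In this borderline degree, Theorem~\ref{thm:A}(ii) still classifies the extensions locally on $S$ (Corollary~\ref{cor:borderline}). We do not prove Theorem~\ref{thm:B} for non-noetherian bases, and we do not determine the exact threshold for each singular base.

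\subsection{Outline}

Sect.~\ref{sec:mot} contains preliminaries. In Sect.~\ref{sec:results} we deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:loc} by descent arguments, and then state the gluing theorem with some consequences.

Sect.~\ref{sec:proof} proves the gluing theorem. By Theorem~\ref{thm:A}(ii), we must show that $i^*$ commutes with taking loops on $j_*\sB$. There are three steps:
\begin{itemize}
\item The functor $j_*$ gains one degree of connectivity along $Z$, provided that connectivity is weighted by dimension (Proposition~\ref{prop:j}). The weighting is modelled on the perverse homotopy t-structure \cite{Ay,BD}. The proof uses Gabber's presentation lemma as in the connectivity theorems over a base of Schmidt--Strunk \cite{SS}, Deshmukh--Hogadi--Kulkarni--Yadav \cite{DHKY}, Druzhinin \cite{Dr} and Bouis--Kundu \cite{BK}.
\item Over a field, a connected motivic group has an $\A^1$-invariant classifying space (Theorem~\ref{thm:deloop}). For perfect fields this is due to Morel \cite{Mo}; see also \cite{Ba}, and \cite[\S2.3]{AWW}, \cite{We} for its role in the localization of fibre sequences. Our residue fields may be imperfect, so we include a proof. It follows the pattern of the theorems of Horrocks, Quillen and Lindel on vector bundles \cite{Lam}.
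\item These two facts give the gluing theorem at a closed point. An induction on dimension, carried out inside $Z$, gives the general case.
\end{itemize}

Sect.~\ref{sec:opt} proves Theorem~\ref{thm:C}. The sheaf $\Lambda$ is built from a degenerating elliptic curve, so as to make the sheaf $\bZ[\mathbf G_m]$ appear on the closed fibre. That this sheaf is $\A^1$-invariant but not strongly so is known \cite{Ch}.

\subsection{Notation and conventions}

We follow \cite{Kh}. In particular, spectral algebraic spaces are quasi-compact and quasi-separated, and invertible morphisms are called isomorphisms. Sheaves are Nisnevich sheaves of spaces. A sheaf is \emph{$n$-connected} if it is locally nonempty and its homotopy sheaves vanish in degrees $\le n$. Classifying spaces $\B\sG$ and homotopy quotients $\sK\hq\sG$ are formed in sheaves, without $\A^1$-localization. A section of a pointed sheaf is \emph{trivial} if it lies in the component of the base point. We write $X_Z$ and $X_U$ for the base changes of $X\to S$.

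\section{Motivic spaces}\label{sec:mot}

\subsection{Motivic localization}

Let $\Shv(S)$ be the $\infty$-topos of sheaves on $\Sm_{/S}$, and $\LL:\Shv(S)\to\HH(S)$ the localization onto the $\A^1$-invariant sheaves. We use two standard facts.
\begin{itemize}
\item[(M1)] The functor $\LL$ preserves finite products, and colimits in $\HH(S)$ are universal \cite[Rem.~2.4.2]{Kh}.
\item[(M2)] The unit $\sF\to\LL\sF$ is an effective epimorphism, so $\LL$ preserves connected sheaves. See \cite[Cor.~2.3.22]{MV}; in the spectral case this is read off from the formulas in \cite[Rems.~2.3.5 and 2.4.3]{Kh}.
\end{itemize}

By Cisinski--Khan \cite[Thm.~A, (i) and (iii)]{CK}, restriction along $X\mapsto X_\cl$ is an equivalence from the classical motivic homotopy category of $S_\cl$ to $\HH(S)$. It commutes with direct images, hence with inverse images. It also preserves and detects connectivity, since smooth $S_\cl$-schemes lift locally to $S$. The arguments of Sect.~\ref{sec:mot} and Subsects.~\ref{ssec:fracture} and \ref{ssec:fibres} apply verbatim in either setting. From Subsect.~\ref{ssec:gluing} on, we use this equivalence to work in the classical one.

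\subsection{The closed subtopos}

\begin{constr}
View $U$ as a subterminal object of $\HH(S)$, and let $\Shv_Z(S)\subset\Shv(S)$ consist of the sheaves that are contractible over $U$. The inclusion has the left exact left adjoint
\[
\sF\mapsto\sF^Z:=\sF\sqcup_{U\times\sF}U
\]
\cite[\S7.3.2]{HTT}. The stalks of $\sF^Z$ at points over $Z$ are those of $\sF$. We say that $\sF$ is \emph{connected along $Z$} if $\sF^Z$ is connected. Since $j_\sharp j^*=U\times(-)$, Theorem~\ref{thm:loc} and (M1) give
\begin{equation}\label{eq:LZ}
\LL(\sF^Z)\simeq i_*i^*\LL\sF .
\end{equation}
\end{constr}

\begin{lem}\label{lem:fibre}
Let $\sW$ be a pointed motivic space that is connected along $Z$. Passage to the fibre over the base point is an equivalence from the $\infty$-category of maps of sheaves $\sF\to\sW$ that are invertible over $U$, to that of objects $\sK\in\Shv_Z(S)$ with an action of $(\Omega\sW)^Z$. We have $\sF^Z\simeq\sK\hq(\Omega\sW)^Z$, and $\sF$ is motivic if and only if $\sK$ is.
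\end{lem}

\begin{proof}
By descent for the pushout defining $\sW^Z$, the functor $\sF\mapsto\sF^Z$ identifies the first $\infty$-category with $\Shv_Z(S)_{/\sW^Z}$. It preserves the fibre $\sK$, since it is left exact and $\sK=\sK^Z$. As $\sW^Z$ is pointed and connected, it is $\B((\Omega\sW)^Z)$, and objects over it correspond to actions on their fibres.

The map $\sF\to\sF^{\A^1}$ to the internal hom lies over $\sW\simeq\sW^{\A^1}$, and both its source and target are isomorphic to $\sW$ over $U$. On fibres it is $\sK\to\sK^{\A^1}$. So one of these maps is invertible if and only if the other is.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The fracture square}\label{ssec:fracture}

\begin{constr}
Let $\Gl(S,Z)$ be the $\infty$-category of triples $(\sA,\sB,\varphi)$ with $\sA\in\HH(Z)$, $\sB\in\HH(U)$ and $\varphi:\sA\to i^*j_*\sB$. The functor
\[
\Phi:\HH(S)\to\Gl(S,Z),\qquad \sF\mapsto(i^*\sF,\ j^*\sF,\ i^*\sF\to i^*j_*j^*\sF),
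\]
has the right adjoint $\Psi(\sA,\sB,\varphi)=i_*\sA\times_{i_*i^*j_*\sB}j_*\sB$. Thus $\sF$ is glued if and only if the unit $\sF\to\Psi\Phi\sF$ is invertible. Call $f$ a \emph{stratumwise equivalence} if $i^*f$ and $j^*f$ are invertible, that is, if $\Phi f$ is.
\end{constr}

\begin{prop}\label{prop:Psi}
The functor $\Psi$ is fully faithful. Hence $\Phi$ is an equivalence from the glued spaces to $\Gl(S,Z)$, and a motivic space is glued if and only if it is local for the stratumwise equivalences.
\end{prop}

\begin{proof}
Let $\sF=\Psi(\sA,\sB,\varphi)$ and $\sW=j_*\sB$. Since $j^*$ preserves limits and $j^*i_*$ is terminal, $j^*\sF\simeq\sB$. Pull back the pushout $i_*i^*\sW=\sW\sqcup_{U\times\sW}U$ in $\HH(S)$ along $i_*\sA\to i_*i^*\sW$. This map is invertible over $U$, so (M1) gives $i_*\sA\simeq\sF\sqcup_{U\times\sF}U\simeq i_*i^*\sF$. Therefore the counit is invertible.
\end{proof}

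\begin{cor}
The loop space of any pointed motivic space $\sF$ is glued.
\end{cor}

\begin{proof}
If $f$ is a stratumwise equivalence, then the cofibre of $f_+$ is contractible over $U$ and over $Z$, hence contractible by Theorem~\ref{thm:loc}. So $\Sigma f_+$ is invertible, and so is $\Maps(f,\Omega\sF)\simeq\Maps_\bullet(\Sigma f_+,\sF)$.
\end{proof}

\subsection{The fibres of \texorpdfstring{$j^*$}{j*}}\label{ssec:fibres}

Fix $\sB\in\HH(U)$ and put $\sW=j_*\sB$. Since $j_*$ is fully faithful, $\HH(S)_\sB$ is the $\infty$-category of maps $\sF\to\sW$ in $\HH(S)$ that are invertible over $U$.

\begin{constr}
Let $\sM=(\Sm_{/S})_{/\sW}$. Its objects are pairs $(X,b)$ with $b\in\sB(X_U)$. The assignment $(X,b)\mapsto\HH(X_Z)$, with direct images as transition functors, classifies a cartesian fibration over $\sM^{\mathrm{op}}$. A section of it consists of objects $\sA_{X,b}\in\HH(X_Z)$ and coherent maps $\sA_{X,b}\to(f_Z)_*\sA_{X',b'}$ for $f:(X',b')\to(X,b)$. Call the section a \emph{compatible family} if the adjoint map $f_Z^*\sA_{X,b}\to\sA_{X',b'}$ is invertible whenever $f$ is smooth.
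\end{constr}

\begin{thm}\label{thm:models}
The $\infty$-category $\HH(S)_\sB$ is equivalent to that of compatible families.
\end{thm}

\begin{proof}
Presheaves $\sF$ over $\sW$ correspond to presheaves on $\sM$, by taking the fibre of $\sF(X)\to\sW(X)$ at $b$. Let $\sT\to\sM$ be the cartesian fibration whose fibre at $(X,b)$ is $\Sm_{/X}$. The functor $\sT\to\sM$ sending $(Y\to X,b)$ to $(Y,b|_Y)$ has the fully faithful left adjoint $(X,b)\mapsto(\mathrm{id}_X,b)$. So presheaves on $\sM$ are the presheaves on $\sT$ that invert the counits $(\mathrm{id}_Y,b|_Y)\to(Y\to X,b)$.

A presheaf on $\sT$ is a system of presheaves $\sF_{X,b}$ on $\Sm_{/X}$ with coherent maps $\sF_{X,b}\to f_*\sF_{X',b'}$ \cite[\S7]{GHN}. For smooth $f$, the functor $f^*$ is restriction. So, by two-out-of-three, the counits are inverted exactly when $f^*\sF_{X,b}\to\sF_{X',b'}$ is invertible for all smooth $f$.

As $\sW$ is motivic, $\sF$ is motivic if and only if every $\sF_{X,b}$ is. The map $\sF\to\sW$ is invertible over $U$ if and only if every $\sF_{X,b}$ is contractible over $X_U$. By Theorem~\ref{thm:loc} for $X_Z\to X$, such objects form $\HH(X_Z)$. This identification commutes with direct images and with smooth inverse images.
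\end{proof}

\begin{thm}\label{thm:equivariant}
Suppose that $\sW$ is pointed and connected along $Z$, and let $\sG=i^*\Omega\sW$.

\noindent{\em(i)} $\HH(S)_\sB$ is equivalent to the $\infty$-category of objects of $\HH(Z)$ with a $\sG$-action.

\noindent{\em(ii)} The following are equivalent: {\em(a)} the canonical map $\theta:i^*\Omega\sW\to\Omega i^*\sW$ is invertible; {\em(b)} the sheaf $\B(i_*\sG)$ is motivic; {\em(c)} every extension of $\sB$ is glued.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fibre}, extensions $\sF$ correspond to motivic spaces $\sK\in\Shv_Z(S)$ with an action of $(\Omega\sW)^Z$. By (M1), this is the same as an action of $\LL((\Omega\sW)^Z)=i_*\sG$. Now (i) follows from Theorem~\ref{thm:loc}. From (M1) and \eqref{eq:LZ} we also get
\begin{equation}\label{eq:bar}
i_*i^*\sW\simeq\LL\B(i_*\sG),\qquad i_*i^*\sF\simeq\LL(\sK\hq i_*\sG).
\end{equation}
The map $\B(i_*\sG)\to\LL\B(i_*\sG)$ is a map of pointed connected sheaves by (M2), and on loops it is $i_*\theta$. So (a) and (b) are equivalent.

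Assume (b). Then $\sK\hq i_*\sG$ is motivic, by Lemma~\ref{lem:fibre} applied to $\B(i_*\sG)$. By \eqref{eq:bar}, the fibre of $i_*i^*\sF\to i_*i^*\sW$ is therefore $\sK$. So $\sF\to\Psi\Phi\sF$ is invertible on fibres over the base point of $\sW$, and Lemma~\ref{lem:fibre} gives (c).

Assume (c), and take $\sK=i_*\sG$ with the translation action. Then $i^*\sF$ is contractible by \eqref{eq:bar}. The map induced on fibres by $\sF\to\Psi\Phi\sF$ is $i_*\sG\to\Omega\LL\B(i_*\sG)$, which is $i_*\theta$. This gives (a).
\end{proof}

\subsection{The gluing theorem}\label{ssec:gluing}

In this subsection $S$ is noetherian of finite dimension. For a point $s$, we write $s^*$ for the inverse image along $\Spec\kappa(s)\to S$.

\begin{defn}
A \emph{weight function} is a function $\delta:|S|\to\mathbf N$ such that $\delta(s)>\delta(t)$ whenever $t\neq s$ is a specialization of $s$. An example is $\delta(s)=\dim\overline{\{s\}}$. A motivic space $\sF$ is \emph{fibrewise $\delta$-connected} if $s^*\sF$ is $\delta(s)$-connected for every $s$.
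\end{defn}

Both notions are stable under pullback along immersions and henselizations.

\begin{thm}[Gluing]\label{thm:gluing}
Let $\delta$ be a weight function on $S$, and let $\sB\in\HH(U)$ be such that $s^*\sB$ is $\delta(s)$-connected for every $s\in U$ whose closure meets $Z$. Then every extension of $\sB$ is glued, and $i^*j_*\sB$ is fibrewise $(\delta+1)$-connected.
\end{thm}

The proof occupies Sect.~\ref{sec:proof}. An $n$-connected motivic space, $n\ge0$, has $n$-connected fibres by Lemma~\ref{lem:point} below. So Theorem~\ref{thm:B} follows from Theorem~\ref{thm:gluing} and Proposition~\ref{prop:Psi}. So does the next statement, which can be iterated along any finite stratification by closed subspaces.

\begin{cor}
The functor $i^*j_*$ preserves fibrewise $\delta$-connected spaces. The functor $\Phi$ is an equivalence from the fibrewise $\delta$-connected spaces over $S$ to the triples $(\sA,\sB,\varphi)$ in which $\sA$ and $\sB$ are fibrewise $\delta$-connected.
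\end{cor}

\begin{cor}\label{cor:shriek}
If $\sF$ is pointed and $j^*\sF$ is as in Theorem~\ref{thm:gluing}, then the canonical map $i^!\sF\to\Fib(i^*\sF\to i^*j_*j^*\sF)$ is invertible.
\end{cor}

\begin{proof}
Take horizontal fibres in \eqref{eq:fracture}. The upper one is $i_*i^!\sF$ by \cite[Cor.~3.2.3]{Kh}.
\end{proof}

\begin{warn}
This formula for $i^!$ is stated in \cite[Rem.~3.2.5]{Kh} for all pointed motivic spaces. Some hypothesis is needed: Step~3 in the proof of Theorem~\ref{thm:sharp} gives a counterexample.
\end{warn}

\begin{cor}\label{cor:borderline}
Let $S$ be henselian local of dimension $d\geq1$, let $Z$ be nonempty, and let $\sB$ be $(d-1)$-connected. Then $j_*\sB$ has a base point, and $\HH(S)_\sB$ is equivalent to the $\infty$-category of motivic spaces over $Z$ with an action of $i^*\Omega j_*\sB$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:j} below with $m=0$, the space $j_*\sB$ is connected along $Z$. In particular its stalk $(j_*\sB)(S)$ is nonempty. Apply Theorem~\ref{thm:equivariant}(i).
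\end{proof}

\section{Proof of the gluing theorem}\label{sec:proof}

Throughout this section, base schemes are noetherian of finite dimension.

\subsection{Stalks and sections}

We extend sheaves by continuity to \emph{essentially smooth} schemes, that is, cofiltered limits of smooth schemes along affine \'etale maps. The stalks $\sF(X^h_x)$ at the henselizations of smooth schemes detect isomorphisms \cite[Cor.~3.7.7.3]{SAG}. We say that $\sF$ is \emph{$n$-connected at $s\in S$} if its stalks at all points $x$ over $s$ are $n$-connected.

Inverse image along $S^h_s\to S$ is computed by continuity. It therefore commutes with stalks, with finite limits, and with direct images along open and closed immersions. In particular it commutes with the fracture square.

For a sheaf $\sA$ over $Z$, the stalks of $i_*\sA$ at points over $Z$ are exactly the stalks of $\sA$, and the other stalks are contractible. So $i_*$ preserves and detects connectivity, and commutes with $\B$.

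The next lemma refines the usual bound on Nisnevich homotopy dimension; compare \cite[\S3.7.7]{SAG}.

\begin{lem}\label{lem:dim}
Let $Y$ be a noetherian scheme of finite dimension, $\sF$ a sheaf on its small Nisnevich site, and $n\ge-1$. If the stalks of $\sF$ over each $y\in Y$ are $(\dim\overline{\{y\}}+n)$-connected, then $\sF(Y)$ is $n$-connected.
\end{lem}

\begin{proof}
Passing to the sheaf of extensions of a map $S^r\to\sF(Y)$ over the disc, for $r\le n$, we reduce to $n=-1$. We prove a more general claim. Let $\epsilon:|Y|\to\bZ$ be bounded above and strictly decreasing along proper specializations. Suppose that the stalks over $y$ are $(\epsilon(y)-1)$-connected whenever $\epsilon(y)\ge0$. Then $\sF$ has a section over an open subset containing all points with $\epsilon\ge0$.

We induct on $\max\epsilon$; there is nothing to prove if it is negative. Let $V$ be maximal among the opens that carry a section, and let $\sigma\in\sF(V)$. If $V$ misses a point with $\epsilon\ge0$, then some generic point $y$ of $Y\sm V$ has $\epsilon(y)\ge0$. Choose a Nisnevich neighbourhood $p:(Y',y')\to(Y,y)$ with a section $\sigma'$. Shrink it so that $p$ is an open immersion over $(Y\sm V)_{\mathrm{red}}$.

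Apply the inductive hypothesis to the sheaf of paths from $\sigma$ to $\sigma'$ on $p^{-1}(V)$, with the function $\epsilon\circ p-1$. We get a path outside a closed subset $T\subset p^{-1}(V)$ on which $\epsilon\circ p\le0$. No point of $T$ specializes to $y'$, so we may remove the closure of $T$ from $Y'$. By excision, $\sigma$ and $\sigma'$ now glue to a section over $V\cup p(Y')$. This contradicts maximality.
\end{proof}

\subsection{Connectivity of \texorpdfstring{$j_*$}{j lower star}}

We use Gabber's presentation lemma \cite[Thm.~3.1.1]{CTHK}, \cite[Thm.~1.1, Rem.~1.3]{HK}:

\begin{thm}[Gabber]\label{thm:gabber}
Let $X$ be smooth over a field $k$, let $T\subset X$ be closed and nowhere dense, and let $x\in T$. After shrinking $X$ around $x$, there are an open $Y\subset\A^{n-1}_k$ and an \'etale map $\phi:X\to\A^1_Y$ such that $T$ is finite over $Y$, the map $\phi|_T$ is a closed immersion, and $\phi^{-1}\phi(T)=T$.
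\end{thm}

Let $Y$ be an essentially smooth henselian local scheme, $y$ a closed point of the closed fibre of $\A^1_Y$, and $V=(\A^1_Y)^h_y$. Call a closed subscheme of $V$ \emph{horizontal} if it misses the generic point of the closed fibre of $V\to Y$.

\begin{lem}\label{lem:horizontal}
{\em(i)} A horizontal $T\subset V$ is finite over $Y$, and $T\to\A^1_Y$ is a closed immersion whose preimage in $V$ is $T$. In particular, excision holds for $V\to\A^1_Y$ and $\A^1_Y\sm T$.

\noindent{\em(ii)} Let $S$ be local, $X$ smooth over $S$, and $x$ a point of the closed fibre. Let $T\subset X^h_x$ be a nonempty closed subset missing the generic point of the closed fibre of $X_x^h\to S$. Then there is an $S$-isomorphism $X^h_x\simeq V$, for some $(Y,y)$, under which $T$ is horizontal.
\end{lem}

\begin{proof}
(i) Assume $T\neq\varnothing$. It descends to a closed subscheme $T_1$ of a Nisnevich neighbourhood of $y$, and $T_1\to Y$ is quasi-finite at $y$. As $Y$ is henselian, $\sO_{T_1,y}$ is finite over $Y$. This ring is therefore henselian, and its spectrum is $T$. The finite map $T\to\A^1_Y$ is unramified, with trivial residue extension at the only closed point of $T$. So it is a closed immersion by Nakayama's lemma. Its preimage in $V$ is the henselization of $T$, which is $T$. Thus the square in question is a limit of Nisnevich squares.

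(ii) Replacing $X$ by a Nisnevich neighbourhood, we may assume that $T$ is defined on $X$ and is nowhere dense in the closed fibre. Apply Theorem~\ref{thm:gabber} to the closed fibre, and lift the coordinates of $\phi$ near $x$. We get a map $X\to\A^n_S$ that is \'etale at $x$ with trivial residue extension, and such that $T\to\A^{n-1}_S$ is quasi-finite at $x$. Take for $Y$ the henselization of $\A^{n-1}_S$ at the image of $x$.
\end{proof}

\begin{lem}\label{lem:efface}
Let $S$ be local, $\sF$ a pointed motivic space, $X$ smooth over $S$, and $x$ a point of the closed fibre. Let $P=X^h_x$; if $S$ is the spectrum of a field we also allow $P=\Spec\sO_{X,x}$. Let $P_\eta$ be the localization of $P$ at the generic point of its closed fibre. Then a section of $\sF$ over $P$ that is trivial on $P_\eta$ is trivial.
\end{lem}

\begin{proof}
This is the Bloch--Ogus--Gabber argument. The section is trivial outside a closed subset missing $\eta$, which we may assume nonempty. By excision and Lemma~\ref{lem:horizontal} or Theorem~\ref{thm:gabber}, it is the restriction of some $\beta\in\sF(\A^1_Y)$ that is trivial outside a closed subscheme $T$ finite over $Y$. Glue $\beta$ with the base point over $\bP^1_Y\sm T$. The resulting section over $\bP^1_Y$ is trivial at $\infty$. Both $0$ and $\infty$ are sections of $\bP^1_Y\sm\{1\}\simeq\A^1_Y$, so it is trivial at $0$. By $\A^1$-invariance, $\beta$ is trivial.
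\end{proof}

\begin{prop}\label{prop:j}
Let $\sB\in\HH(U)$, $z\in Z$ and $m\ge0$. Suppose that $\sB$ is $(\dim\sO_{\overline{\{s\}},z}+m-1)$-connected at every $s\in U$ that specializes to $z$. Then $j_*\sB$ is $m$-connected at $z$.
\end{prop}

\begin{proof}
We may assume that $S$ is henselian local with closed point $z$. Put $\sW=j_*\sB$, and let $P=X^h_x$ and $P_\eta$ be as in Lemma~\ref{lem:efface}. Then $\sW(P_\eta)=\sB(Y)$, where $Y=P_\eta\times_SU$.

Let $y\in Y$ lie over $s$. The map $P_\eta\to S$ is flat and local with zero-dimensional closed fibre, so $P_\eta\times_S\overline{\{s\}}$ has dimension $\dim\sO_{\overline{\{s\}},z}$. Since $Y$ misses the closed point of $P_\eta$, the closure of $y$ in $Y$ has dimension at most $\dim\sO_{\overline{\{s\}},z}-1$. By Lemma~\ref{lem:dim}, the space $\sW(P_\eta)$ is $m$-connected.

For $X=S$ this provides a base point of $\sW$. Now Lemma~\ref{lem:efface}, applied to $\Omega^r\sW$ for $0\le r\le m$, shows that $\sW(P)$ is $m$-connected.
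\end{proof}

\subsection{Delooping over a field}

\begin{thm}\label{thm:deloop}
Let $k$ be a field and $\sG$ a connected group object of $\HH(\Spec k)$. Then $\sK=\B\sG$ is $\A^1$-invariant.
\end{thm}

\begin{proof}
Any two sections of $\sK$ are locally trivial, so the sheaf of paths between them is locally $\sG$. As $\sG$ is $\A^1$-invariant, $\sK\to\sK^{\A^1}$ is a monomorphism. Whether a section over $\A^1_Y$ is pulled back from $Y$ can therefore be tested on the henselizations of $Y$. It suffices to prove that $\sK(\A^p_Y)$ is connected for every $p$ and every henselization $Y$ of a smooth $k$-scheme.

\noindent\emph{Step 1. If $Y$ is essentially smooth and $\alpha\in\sK(\A^1_Y)$ is trivial outside a closed subscheme $T$ finite over $Y$, then $\alpha$ is pulled back from $Y$.}

We may assume that $Y$ is henselian local. Then $T$ is a finite disjoint union of local schemes $T_a$. Let $V_a$ be the henselization of $\A^1_Y$ at the closed point of $T_a$, and $\eta_a$ the generic point of the closed fibre of $V_a\to Y$. Since $\sK$ is connected, $\alpha$ is trivial on each $V_a$. Comparing trivializations gives sections $g_a\in\sG(V_a\sm T_a)$.

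The space of sections of $\sG$ over the function field of a smooth $k$-scheme is a stalk, so it is connected. By Lemma~\ref{lem:efface} and continuity, the same holds over every essentially smooth local ring. In particular $g_a$ is trivial on the local ring of $V_a$ at $\eta_a$. So it is trivial on $V_a\sm T'_a$ for some horizontal $T'_a\supset T_a$.

By Lemma~\ref{lem:horizontal}(i), the $T'_a$ are closed in $\A^1_Y$. They are disjoint, being local with distinct closed points. Excision for $\coprod V_a\to\A^1_Y$ along their union exhibits $\alpha$ as glued from trivial sections by trivial gluing data. So $\alpha$ is trivial.

\noindent\emph{Step 2. If $E$ is the function field of a smooth $k$-scheme, then $\sK(\A^p_E)$ is connected.}

This is clear for $p=0$. For $p>0$, a section is generically trivial, hence trivial outside a hypersurface. After Nagata's change of coordinates, the hypersurface is finite over $\A^{p-1}_E$. By Step~1 the section is pulled back from $\A^{p-1}_E$, and we conclude by induction on $p$.

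\noindent\emph{Step 3.}
We treat a general henselization $Y$ by induction on $\dim Y$, for all $p$ at once. By Step~2, a section $\alpha\in\sK(\A^p_Y)$ is trivial over $(Y\sm T)\times\A^p$ for some proper closed subset $T$, which we may assume nonempty. By Lemma~\ref{lem:horizontal}(ii), we can write $Y=(\A^1_{Y'})^h_y$ with $T$ horizontal and $\dim Y'<\dim Y$. By excision for the sheaf $\sK^{\A^p}$, the section $\alpha$ is the restriction of a section over $\A^1_{Y'}\times\A^p$ that is trivial outside $T\times\A^p$. By Step~1, that section is pulled back from $\A^p_{Y'}$. It is trivial by the inductive hypothesis.
\end{proof}

\subsection{The proof}

\begin{lem}\label{lem:point}
Let $\sF\in\HH(S)$ be $n$-connected at $z\in S$, with $n\ge0$. Then $z^*\sF$ is $n$-connected. If $n\ge1$ and $\sF$ is pointed, then $z^*\Omega\sF\to\Omega z^*\sF$ is invertible.
\end{lem}

\begin{proof}
We may assume that $S$ is henselian local with closed point $z$. Then $\sF(S)$ is nonempty, so we may assume that $\sF$ is pointed. Take $Z=\{z\}$. For $n=0$, the claim follows from \eqref{eq:LZ} and (M2). For $n\ge1$, the group $\sG=z^*\Omega\sF$ is $(n-1)$-connected by induction, hence connected. By Theorem~\ref{thm:deloop}, the sheaf $\B(z_*\sG)=z_*\B\sG$ is motivic. So
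\[
z_*z^*\sF\simeq\LL\B((\Omega\sF)^Z)\simeq\LL\B(z_*\sG)\simeq z_*\B\sG .
\]
Thus $z^*\sF\simeq\B\sG$, which gives both assertions.
\end{proof}

\begin{prop}\label{prop:induction}
Let $\delta$ be a weight function on $S$ and let $\sF\in\HH(S)$ be fibrewise $\delta$-connected.

\noindent{\em(i)} The space $\sF$ is $\delta(z)$-connected at every $z\in S$.

\noindent{\em(ii)} A map $f:\sF\to\sF'$ in $\HH(S)$ is invertible if $z^*f$ is invertible for every $z\in S$.
\end{prop}

\begin{proof}
We induct on $\dim S$. Both statements concern stalks, so we may assume that $S$ is henselian local with closed point $z$. Take $Z=\{z\}$, and put $\sB=j^*\sF$ and $\sW=j_*\sB$. By the inductive hypothesis, $\sB$ is $\delta(s)$-connected at each $s\in U$, and $j^*f$ is invertible.

The definition of a weight function gives
\begin{equation}\label{eq:weight}
\delta(s)\ge\dim\sO_{\overline{\{s\}},z}+\delta(z).
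\end{equation}
So $\sW$ is $(\delta(z)+1)$-connected at $z$ by Proposition~\ref{prop:j}; choose a base point. By Lemma~\ref{lem:point}, the space $z^*\sW$ is $(\delta(z)+1)$-connected and $z^*\Omega\sW\simeq\Omega z^*\sW$. By Theorem~\ref{thm:equivariant}(ii), all extensions of $\sB$ are glued.

Thus $f$ is a stratumwise equivalence between glued spaces, which proves (ii). Moreover $\sF\to z_*z^*\sF$ is a base change of $\sW\to z_*z^*\sW$. On stalks over $z$, the latter map has $\delta(z)$-connected fibres. Since $z^*\sF$ is $\delta(z)$-connected, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
The fracture square is always cartesian over $U$. So we may replace $S$ by its henselization at a point of $Z$. Then $\sB$ is fibrewise $\delta$-connected. By Proposition~\ref{prop:induction}(i), it is $\delta(s)$-connected at each $s\in U$.

The inequality \eqref{eq:weight} holds whenever $s$ specializes to $z$. So by Proposition~\ref{prop:j}, the space $\sW=j_*\sB$ is $(\delta(z)+1)$-connected at every $z\in Z$. In particular it is connected along $Z$, and we can choose a base point. Lemma~\ref{lem:point} shows that $i^*\sW$ is fibrewise $(\delta+1)$-connected, which is the second assertion.

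By Theorem~\ref{thm:equivariant}(ii), it remains to show that $\theta:i^*\Omega\sW\to\Omega i^*\sW$ is invertible. For $z\in Z$, consider
\[
z^*i^*\Omega\sW\xrightarrow{\ z^*\theta\ }z^*\Omega i^*\sW\longrightarrow\Omega z^*i^*\sW .
\]
The composite is invertible by Lemma~\ref{lem:point} for $\sW$. Proposition~\ref{prop:induction}(i), applied on $Z$ with the weight function $\delta+1$, shows that $i^*\sW$ is simply connected at $z$. So the second arrow is invertible by Lemma~\ref{lem:point} for $i^*\sW$.

Hence $z^*\theta$ is invertible for all $z\in Z$, and the source of $\theta$ is fibrewise $\delta$-connected. Proposition~\ref{prop:induction}(ii), applied on $Z$, shows that $\theta$ is invertible.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Congruence subgroups of \texorpdfstring{$\mathbf G_m$}{Gm}}

Here $S$ need not be noetherian.

\begin{prop}\label{prop:open}
Every motivic space over $S$ is glued if and only if $Z$ is open in $S$.
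\end{prop}

\begin{proof}
By Theorem~\ref{thm:loc}, nilpotent thickenings do not affect $\HH$, so we may assume that $S$ and $Z$ are reduced. If $Z$ is open, then $\HH(S)=\HH(Z)\times\HH(U)$ and the claim is clear.

For the converse, choose an ideal $\sI$ of finite type with zero set $Z$. For $m=1,2$ put
\[
\sF'_m(X)=1+\Gamma(X,\sI^m\sO_X),\qquad\sF_m(X)=\sF'_m(X)\cap\sO(X)^\times .
\]
The sheaves $\sF_m$ are $\A^1$-invariant because $X$ is reduced, and both restrict to $\mathbf G_m$ on $U$. The inclusion $\sF_m\subset\sF'_m$ is bijective on stalks over $Z$, so $\sF_m^Z\simeq(\sF'_m)^Z$. The sheaf $\sF'_m$ is $\A^1$-contractible by scaling. Hence $i^*\sF_m$ is contractible by \eqref{eq:LZ}, and $\sF_2\to\sF_1$ is a stratumwise equivalence.

If both spaces are glued, this map is invertible. Then $\sI^2$ and $\sI$ have the same stalk at each point of $Z$. By Nakayama's lemma $\sI$ vanishes near $Z$, so $Z$ is open.
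\end{proof}

\subsection{The borderline degree}

Let $S=\Spec R$ be regular local of dimension $d\ge1$, with closed point $z$ and residue field $k$. Choose a regular system of parameters $x_1,\dots,x_d$ and put $q=x_1+\dots+x_d$. For $I\subset[d]=\{1,\dots,d\}$, let $D_I$ be the subscheme cut out by the $x_a$ with $a\in I$.

\begin{constr}
Let $C\to S$ be the Weierstrass cubic $v^2+uv=u^3+q$, and $N\subset C$ its smooth locus over $S$. The discriminant is $-q(1+432q)$. So $C$ is an elliptic curve where $q\ne0$, and a split nodal cubic where $q=0$. Recall that $N\simeq\mathrm{Pic}^0_{C/S}$ \cite[II.2.7]{DR}; in particular $N_k\simeq\mathbf G_m$. For $X\in\Sm_{/S}$ put
\[
M_I(X)=\bigoplus_Y\bZ[N(Y)],
\]
where $Y$ runs over the connected components of $X\times_SD_I$. Alternating sums of restriction maps define a complex $M^0\to\dots\to M^d$, with $M^p=\bigoplus_{|I|=p}M_I$. Let $\Lambda=\ker(M^0\to M^1)$. We have $M^d=z_*Q$, where $Q(Y)=\bZ[\sO(Y)^\times]$ for $Y$ connected and smooth over $k$.
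\end{constr}

\begin{lem}\label{lem:M}
{\em(i)} For $I\ne[d]$, the presheaf $M_I$ is an $\A^1$-invariant sheaf without higher cohomology, and $M_I(X)=M_I(X\sm X_z)$.

\noindent{\em(ii)} The presheaf $Q$ is an $\A^1$-invariant sheaf, and $H^1(\A^1_k,Q)\ne0$.

\noindent{\em(iii)} The complex of sheaves $M^\bullet$ is a resolution of $\Lambda$.
\end{lem}

\begin{proof}
(i) Let $Y$ be connected and smooth over $D_I$, with generic point $\eta$. Since $q$ is a regular parameter on $D_I$, it cuts out a regular divisor in $Y$. It follows from the equation that $C_Y$ is regular. So a line bundle of degree zero on $C_\eta$ extends to $C_Y$, and has degree zero on all the fibres, which are integral. As $N$ is separated, we get $N(Y)=C(\eta)$.

Thus $M_I(X)=\bigoplus_\eta\bZ[C(\eta)]$, the sum being over the generic points of $X\times_SD_I$. This proves the last assertion. It also shows that $M_I$ takes Nisnevich squares to short exact Mayer--Vietoris sequences, so $M_I$ is a sheaf without higher cohomology. It is $\A^1$-invariant because every rational map from a line to the elliptic curve $C_\eta$ is constant.

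(ii) Distinct units on a connected smooth $Y$ remain distinct on every nonempty \'etale $Y$-scheme. So the sheaf property of $Q$ follows from that of $\mathbf G_m$, one basis element at a time. Its $\A^1$-invariance is clear. Cover $\A^1_k$ by the opens $t\ne0$ and $t\ne-1$. The unit $t(1+t)$ on the intersection extends to neither open. So the basis element $[t(1+t)]$ has nonzero Mayer--Vietoris boundary in $H^1(\A^1_k,Q)$.

(iii) Let $\sO$ be a henselian local ring of a smooth $S$-scheme, and let $J$ be the set of $a$ for which $x_a$ is not a unit in $\sO$. These $x_a$ are part of a regular system of parameters of $\sO$. The stalk of $M^\bullet$ is the total complex of the cube $\bZ[T_I]$, $I\subset J$, where $T_I=N(\sO_I)$ and $\sO_I=\sO/(x_a)_{a\in I}$.

For $I\subsetneq J$, the limit of the rings $\sO_{I'}$ over $I\subsetneq I'\subset J$ is the local ring $\sO_I/(\prod_{a\in J\sm I}x_a)$. A compatible system of points of $N$ over these rings factors through one affine open. By smoothness of $N$ and Hensel's lemma, the map
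\[
T_I\to\varprojlim_{I\subsetneq I'\subset J}T_{I'}
\]
is therefore surjective. Fix $c\in J$. By descending induction on $I\subset J\sm\{c\}$, this surjectivity lets us choose sections of the maps $T_I\to T_{I\cup\{c\}}$ that are natural in $I$.

For $A\subset J$ and $I\subset J\sm A$, let $K^A_I$ be the intersection of the kernels of $\bZ[T_I]\to\bZ[T_{I\cup\{a\}}]$ for $a\in A$. If $c\notin A$, the sections just chosen preserve these subgroups, by naturality. So for $c\notin A\cup I$, the map $K^A_I\to K^A_{I\cup\{c\}}$ is surjective with kernel $K_I^{A\cup\{c\}}$. Hence the cubes $K^{A\cup\{c\}}$ and $K^A$ have quasi-isomorphic total complexes. For $A=\varnothing$ this is the stalk of $M^\bullet$, and for $A=J$ it is concentrated in degree zero.
\end{proof}

\begin{thm}\label{thm:sharp}
The $(d-1)$-connected sheaf $\sF=K(\Lambda,d)$ is a motivic space. It is not glued with respect to any closed subset $Z$ with $\varnothing\ne Z\ne S$.
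\end{thm}

\begin{proof}
In Steps 1--3 we take $Z=\{z\}$.

\noindent\emph{Step 1.}
Let $E$ be the complex $M^0\to\dots\to M^{d-1}$ and put $\sW=\Omega^\infty(E[d])$, a connected sheaf. By Lemma~\ref{lem:M}(i), it is motivic and $\sW\simeq j_*j^*\sW$. By Lemma~\ref{lem:M}(iii), there is an exact triangle $z_*Q\to\Lambda[d]\to E[d]$. So we have a fibre sequence of commutative group objects
\[
z_*Q\to\sF\to\sW .
\]

\noindent\emph{Step 2.}
The map $\sF\to\sW$ is invertible over $U$, so $\sW\simeq j_*j^*\sF$. Since $z_*Q$ is motivic, so is $\sF$ by Lemma~\ref{lem:fibre}.

\noindent\emph{Step 3.}
Suppose that the canonical map $Q\to\Fib(z^*\sF\to z^*\sW)$ is invertible, as it would be if $\sF$ were glued. The spaces $z^*\sF$ and $z^*\sW$ are connected by Lemma~\ref{lem:point}. They are commutative group objects because $z^*$ preserves products. So the sequence $Q\to z^*\sF\to z^*\sW$ is a fibre sequence of sheaves of spectra. Rotating it, we get a map $z^*\sW\to\B Q$ with connected fibre $z^*\sF$.

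By Lemma~\ref{lem:dim} on the curve $\A^1_k$, every class in $H^1(\A^1_k,Q)$ lifts to a section of $z^*\sW$. As $z^*\sW$ is $\A^1$-invariant, the class is pulled back from $H^1(\Spec k,Q)=0$. This contradicts Lemma~\ref{lem:M}(ii). Thus $\sF$ is not glued with respect to $\{z\}$, and the conclusion of Corollary~\ref{cor:shriek} fails for it.

\noindent\emph{Step 4.}
Now let $Z$ be arbitrary, and suppose that $\sF$ is glued with respect to $Z$. Write $\sW'=j_*j^*\sF$, $\sP=i^*\sF$ and $\sR=i^*\sW'$, so that $\sF\simeq i_*\sP\times_{i_*\sR}\sW'$. Put $\delta(s)=\dim\overline{\{s\}}$; this is at most $d-1$ on $Z$.

By Lemma~\ref{lem:point}, the space $\sP$ is fibrewise $\delta$-connected. Let $s\in Z$, and let $s'\in U$ specialize to $s$. Then $\dim\sO_{\overline{\{s'\}},s}+\delta(s)\le d$. So $\sW'$ is $\delta(s)$-connected at $s$ by Proposition~\ref{prop:j}, and $\sR$ is fibrewise $\delta$-connected as well. By Theorem~\ref{thm:gluing} on $Z$, both $\sP$ and $\sR$ are glued with respect to $\{z\}$.

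Let $f$ be a stratumwise equivalence for the pair $(S,\{z\})$. Then $j^*f$ is invertible, and $i^*f$ is a stratumwise equivalence for $(Z,\{z\})$. By adjunction and Proposition~\ref{prop:Psi}, the spaces $i_*\sP$, $i_*\sR$ and $\sW'$ are local for $f$. Hence so is their fibre product $\sF$. Thus $\sF$ is glued with respect to $\{z\}$, contradicting Step~3.
\end{proof}

\end{document}
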